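\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\EE{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\NT{\mathcal{NT}}
\newcommand\NTr{\mathcal{T}^r}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Injectivity and type of KMS states at the critical temperature}
\author{Claude}
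\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a countable right LCM monoid, $N\colon P\to[1,+\infty)$ a homomorphism and $\beta_c$ the abscissa of convergence of the associated partition function. We prove that for $\beta\ge\beta_c$, $\beta>0$, a KMS$_\beta$-state on $C^*(P)$ generates an injective von Neumann algebra if and only if its restriction to the subalgebra generated by $\ker N$ does. No amenability or exactness is assumed. The same result, with the coefficient algebra in place of $\ker N$, holds for the Nica-Toeplitz algebras of compactly aligned product systems over finitely generated Artin monoids and Garside monoids, and it applies to all KMS-states, gauge-invariant or not. When $P$ is finitely generated and $\ker N$ is trivial, we show that every KMS-state on $C^*(P)$ with $0<\beta\le\beta_c$ generates a factor of type III$_\lambda$ with $0<\lambda\le1$, and we determine $\lambda$. Thus every such monoid of exponential growth has a phase transition from the factor of type I$_\infty$ to the injective factor of type III$_\lambda$. For $\beta<\beta_c$ injectivity can fail.
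\end{abstract}

\maketitle

\section*{Introduction}

A KMS-state of a C$^*$-dynamical system generates a von Neumann algebra, and a phase transition is often most visible as a change in this algebra. The model case is the system of Bost and Connes~\cite{BC}. Its extremal KMS$_\beta$-states are Gibbs states and generate factors of type~I as long as the partition function converges. At the point where convergence is lost, they give way to a single state, which generates the injective factor of type III$_1$. Injective factors of type III appear in the same way for Cuntz-Krieger algebras~\cite{Ok}, higher rank graphs~\cite{LLNSW} and the $ax+b$ monoid of the natural numbers~\cite{LN}. In these examples injectivity comes for free, since the C$^*$-algebras are nuclear, and the type is computed from a Markov chain or from the distribution of primes.

The Gibbs part of this picture is now understood in great generality. Afsar, Larsen and Neshveyev~\cite{ALN} described the gauge-invariant KMS-states on the Nica-Toeplitz algebra $\NT(X)$ of a product system over a quasi-lattice ordered monoid. They introduced a critical inverse temperature $\beta_c$, proved that all KMS$_\beta$-states with $\beta>\beta_c$ are of Gibbs type, and showed under finiteness assumptions that a state which is not of Gibbs type exists at $\beta_c$. For the C$^*$-algebras of finitely generated quasi-lattice ordered monoids, Bruce, Laca, Ramagge and Sims~\cite{BLRS} had proved that there is exactly one KMS-state at $\beta_c$. The theory was extended to right LCM monoids by Neshveyev and Stammeier~\cite{NS}, who single out the case of a divergent partition function as the remaining problem, and by Gazdag, Laca and Larsen~\cite{GLL}.

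These papers do not identify the von Neumann algebras of the states that appear at the transition, and the methods used in the examples are not available. The C$^*$-algebras are usually not nuclear: already among the Artin monoids only the right-angled ones are amenable in the sense of Nica~\cite{LL}. A general monoid also comes with no finite Markov structure. We are led to two questions:

\begin{itemize}
\item[(1)] Do the KMS-states at the critical temperature generate injective von Neumann algebras, even when the monoid is far from amenable?
\item[(2)] Which types of factors occur, and how is the type read off from the monoid?
\end{itemize}

For semigroup C$^*$-algebras at $\beta>0$ we answer question~(1) completely: the only obstruction to injectivity is the obvious one, which comes from the elements of zero energy. We obtain the same answer for product systems over a class of monoids containing all finitely generated Artin monoids. Question~(2) is answered for all finitely generated monoids on which the energy is strictly positive. Together these results show that a transition from type I to an injective factor of type III takes place for every such monoid of exponential growth.

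\smallskip

The paper is organized as follows. In Section~\ref{sec:prelim} we fix the notation and recall how a KMS-state defines a measure on the space of directed hereditary subsets of a quasi-lattice.

In Section~\ref{sec:growth} we prove a criterion for amenability of such a measure, see Theorem~\ref{thm:criterion}. Every word in elements of the monoid and their inverses has a denominator. The criterion asks that the expected number of denominators of words of length at most $n$ that divide a random point grows subexponentially in $n$. The groupoid itself may well have exponential growth. The separation argument in the proof is modelled on the characterization of amenable measured groupoids by weak containment, see Anantharaman-Delaroche and Renault~\cite{ADR}, and the subexponential loss is removed by the familiar device of taking high powers.

In Section~\ref{sec:Fock} we show that amenability of the measure reduces injectivity of the whole von Neumann algebra to that of its zero energy part. This adapts the averaging argument of~\cite{AD} to product systems.

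In Section~\ref{sec:critical} we verify the criterion for $\beta\ge\beta_c$ and obtain the main results on injectivity. Theorem~\ref{thm:semigroup} concerns arbitrary countable right LCM monoids, and Theorem~\ref{thm:product} concerns product systems. The latter shows in addition that the states in question factor through the reduced Toeplitz algebra, which was proved in~\cite{ALN} for gauge-invariant states.

In Section~\ref{sec:type} we consider finitely generated monoids and prove that for $0<\beta\le\beta_c$ the factor is never semifinite and never of type III$_0$, see Theorem~\ref{thm:type}. Its type is determined by a complex version of the inequalities from~\cite{ALN}. When the partition function has a simple pole at $\beta_c$, the type is read off from its poles on the line $\operatorname{Re}z=\beta_c$. Here we use the iteration of the KMS-condition from~\cite{BLRS}, and the idea of describing the flow of weights by bounded harmonic functions, which Izumi~\cite{Iz} developed for Cuntz-Pimsner algebras.

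Section~\ref{sec:examples} contains examples. Some of them show that the assumption $\beta\ge\beta_c$ cannot be dropped. We do not know whether, for a finitely generated monoid with strictly positive energy, a KMS-state with $\beta<\beta_c$ can ever generate an injective factor. For product systems over arbitrary monoids we obtain injectivity only under an additional decay condition.

\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids, algebras and dynamics}

Throughout the paper $P$ is a countable \emph{right LCM monoid}: it is left cancellative, and the intersection $pP\cap qP$ of two principal right ideals is either empty or principal. The positive cones of countable quasi-lattice ordered groups have this property, and so do the finitely generated Artin monoids. We fix a homomorphism $N\colon P\to[1,+\infty)$ and work in two settings.

\smallskip

\emph{Setting} (A). The algebra is $C^*(P)$. It is universal for isometries $v_p$ such that $v_e=1$, $v_pv_q=v_{pq}$, and $v_pv_p^*v_qv_q^*$ equals $v_rv_r^*$ if $pP\cap qP=rP$ and is zero if $pP\cap qP=\emptyset$. The elements $v_pv_q^*$ span a dense subspace. The dynamics is $\sigma_t(v_p)=N(p)^{it}v_p$, and we consider only $\beta>0$. Put $X_p=\C v_p$ and $\ker N=N^{-1}(1)$.

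Assume that a KMS$_\beta$-state exists. We need the following facts from~\cite[Section~3]{NS}. Write $p\sim q$ if $pa=qb$ for some $a,b\in\ker N$. This is an equivalence relation. The set $Q=P/{\sim}$ is partially ordered, with $[p]\le[q]$ if and only if $q\sim pr$ for some $r$. If $pP\cap qP=rP$, then $[r]$ is the least upper bound $[p]\vee[q]$. If $pP\cap qP=\emptyset$, there is no upper bound and we write $[p]\vee[q]=\infty$. The monoid acts on $Q$ by the injective maps $p[q]=[pq]$.

The function $N$ descends to $Q$. We put
$$
\zeta(z)=\sum_{q\in Q}N(q)^{-z}
$$
and denote by $\beta_c$ the abscissa of convergence of this series.

\smallskip

\emph{Setting} (B). The monoid has no invertible elements other than $e$, and $X=(X_p)_{p\in P}$ is a compactly aligned product system of essential C$^*$-correspondences over $A=X_e$. The algebra is $\NT(X)$, see~\cite{ALN,GLL}. We identify $X_p$ with its image in $\NT(X)$. The dynamics is $\sigma_t(\xi)=N(p)^{it}\xi$ for $\xi\in X_p$, and $\beta\in\R$ is arbitrary. We put $Q=P$, ordered by left divisibility, and $[p]=p$. The \emph{reduced Toeplitz algebra} $\NTr(X)$ is the image of $\NT(X)$ in its representation on the Fock module $\F(X)=\bigoplus_pX_p$.

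For a tracial state $\tau$ on $A$, let $\Tr^p_\tau$ be the induced trace on the adjointable operators on $X_p$, and put
$$
\zeta_\tau(z)=\sum_{p\in P}N(p)^{-z}\Tr^p_\tau(1).
$$
The critical inverse temperature $\beta_c$ of~\cite[Section~7]{ALN} is the infimum of the real numbers $z$ such that $\zeta_\tau(z)<\infty$ for all $\tau$.

\subsection{The spectrum and denominators}

In both settings the map $q\mapsto pq$ is injective and preserves~$\vee$. It is therefore an order isomorphism of $Q$ onto $\{q\mid q\ge[p]\}$.

Let $\Omega\subset\{0,1\}^Q$ be the compact space of nonempty hereditary directed subsets of $Q$, and let $\Omega_q=\{\omega\in\Omega\mid q\in\omega\}$. Then $\Omega_q\cap\Omega_r=\Omega_{q\vee r}$, where $\Omega_\infty=\emptyset$. The functions $1_{\Omega_q}$ are linearly independent and span a dense subalgebra of $C(\Omega)$. For $p\in P$, let $p\omega$ be the hereditary set generated by $\{pq\mid q\in\omega\}$. This defines an action of $P$ in which $p$ is a homeomorphism of $\Omega$ onto $p\Omega=\Omega_{[p]}$, and $p\Omega_q=\Omega_{pq}$.

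A word $w$ in letters $s^{\pm1}$, $s\in P$, defines partial bijections of $Q$ and of $\Omega$. If $sP\cap pP=\emptyset$, then $s^{-1}p$ is the empty map on both spaces. Otherwise we can write $sP\cap pP=rP$ with $r=sp'=ps'$, and on both spaces we have
\begin{equation}\label{eq:reversing}
s^{-1}p=p's'^{-1}.
\end{equation}
It follows that $w$ is either empty on both spaces or equal on both to $pp'^{-1}$ for some $p,p'\in P$. In the latter case we call $d(w)=[p']$ the \emph{denominator} of $w$. It is the smallest element of the domain of $w$ in $Q$, we have
\begin{equation}\label{eq:denominator}
w(d(w))=d(w^{-1}),
\end{equation}
and $w$ maps $\Omega_{d(w)}$ onto $\Omega_{d(w^{-1})}$.

For a finite set $S\subset P$, let $D_n(S)\subset Q$ be the set of denominators of the words of length at most $n$ in the letters $s^{\pm1}$, $s\in S$. Clearly,
\begin{equation}\label{eq:count}
|D_n(S)|\le(2|S|+1)^n.
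\end{equation}
We denote by $\ell_s$ the isometry on $\ell^2(Q)$ given by $\ell_s\delta_q=\delta_{sq}$.

\subsection{The measure defined by a KMS-state}\label{ssec:measure}

Let $\phi$ be a KMS$_\beta$-state in either setting, $\pi$ its GNS-representation on a Hilbert space $H$, and $M$ the von Neumann algebra generated by the image of~$\pi$. The state $\phi$ extends to a faithful normal state on $M$, and the dynamics extends to $M$ as well. We keep the notation $\phi$ and $\sigma$ for these extensions. The modular group of $\phi$ is $(\sigma_{-\beta t})_t$.

Define a von Neumann subalgebra $M_0\subset M$ by
$$
M_0=\{\pi(v_a),\pi(v_a)^*\mid a\in\ker N\}''\ \ \text{in (A)},\qquad M_0=\pi(A)''\ \ \text{in (B)}.
$$
In (A) the operators $\pi(v_a)$, $a\in\ker N$, are unitary, because $\phi(v_av_a^*)=1$.

Let $f_p\in M$ be the projection onto the closed linear span of $\pi(X_p)H$. It depends only on $[p]$, so we have projections $f_q$ for $q\in Q$. Nica covariance gives $f_qf_r=f_{q\vee r}$. Hence there is a spectral measure on $\Omega$ whose Borel functional calculus $L$ satisfies $L(1_{\Omega_q})=f_q$. For $b\in\pi(X_s)$ we have $bf_qH\subset f_{sq}H$ and $b^*f_{sq}H\subset f_qH$, so $bf_q=f_{sq}b$. Consequently, for every bounded Borel function $h$,
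\begin{equation}\label{eq:covariance}
bL(h)=L(h\circ s^{-1})b\ \ \text{for}\ \ b\in\pi(X_s),
\end{equation}
where $h\circ s^{-1}$ is extended by zero outside $s\Omega$.

Let $\mu_\phi$ be the probability measure $B\mapsto\phi(L(1_B))$ on $\Omega$. By the KMS-condition, see~\cite[Section~2]{ALN},
\begin{equation}\label{eq:mu}
\mu_\phi(\Omega_q)=N(q)^{-\beta}\ \ \text{in (A)},\qquad
\mu_\phi(\Omega_q)=N(q)^{-\beta}\Tr^q_\tau(1)\ \ \text{in (B)},
\end{equation}
where $\tau=\phi|_A$. Since $\phi$ is faithful on $M$, we have $\mu_\phi(B)=0$ if and only if $L(1_B)=0$. By~\eqref{eq:covariance} we conclude that $\mu_\phi$ is \emph{nonsingular}, by which we mean that $\mu_\phi(B)=0$ implies $\mu_\phi(sB)=0$ for all $s\in P$.

Recall that a von Neumann algebra is injective if and only if its commutant is, and that injectivity passes to ranges of conditional expectations. For this and for the classification of type III factors by the flow of weights we refer to~\cite{T}.

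\bigskip

\section{A growth criterion for amenability}\label{sec:growth}

In this section only the action of $P$ on $Q$ and $\Omega$ plays a role.

\begin{definition}\label{def:amenable}
A nonsingular probability measure $\mu$ on $\Omega$ is called \emph{amenable} if there is a sequence of Borel maps $\xi_k\colon\Omega\to\ell^2(Q)$ such that every $\xi_k(\omega)$ is a nonnegative unit vector supported on $\omega\subset Q$ and
$$
\lim_{k\to\infty}\int_{s\Omega}\|\xi_k(\omega)-\ell_s\xi_k(s^{-1}\omega)\|^2d\mu(\omega)=0\ \ \text{for all}\ \ s\in P.
$$
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\mu$ be a nonsingular probability measure on $\Omega$. Assume that for every finite set $S\subset P$ we have
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\Big(\sum_{q\in D_n(S)}\mu(\Omega_q)\Big)^{1/n}\le1.
\end{equation}
Then $\mu$ is amenable.
\end{theorem}

We first introduce some notation. Fix a finite set $S\subset P$. For $s\in S$, the measure $\mu_s(B)=\mu(sB)$ is absolutely continuous with respect to $\mu$. Let $\nu_s$ be the measure with density $\min\{1,d\mu_s/d\mu\}$ with respect to $\mu$. Then
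\begin{equation}\label{eq:nu}
\nu_s\le\mu,\qquad s_*\nu_s\le\mu,\qquad\mu_s\ll\nu_s.
\end{equation}
Consider the Hilbert space
$$
\HH=\bigoplus_{q\in Q}L^2(\Omega_q,\mu)\subset L^2(\Omega,\mu)\otimes\ell^2(Q).
$$
Its elements are the square integrable maps $\xi\colon\Omega\to\ell^2(Q)$ such that $\xi(\omega)$ is supported on $\omega$. Let $\HH_+$ be the cone of maps with nonnegative coordinates. Define a bounded quadratic form on $\HH$ by
$$
\EE(\xi)=\sum_{s\in S}\int_\Omega\|\ell_s\xi(\omega)-\xi(s\omega)\|^2d\nu_s(\omega).
$$

\begin{lemma}\label{lem:alternative}
One of the following holds:
\begin{itemize}
\item[(i)] there is a sequence $(\xi_k)_k$ with the properties in Definition~\ref{def:amenable} for all $s\in S$;
\item[(ii)] there is a real function $V\in L^\infty(\Omega,\mu)$ such that $\int V\,d\mu<0$ and
\begin{equation}\label{eq:potential}
\EE(\xi)+\int_\Omega V(\omega)\|\xi(\omega)\|^2d\mu(\omega)\ge0\ \ \text{for all}\ \ \xi\in\HH.
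\end{equation}
\end{itemize}
\end{lemma}

\bp
Consider the set
$$
\mathcal C=\big\{(\|\xi(\cdot)\|^2,r)\mid\xi\in\HH_+,\ r\ge\EE(\xi)\big\}\subset L^1(\Omega,\mu;\R)\oplus\R.
$$
Given $\xi,\xi'\in\HH_+$, define $\xi''=(\xi^2+\xi'^2)^{1/2}$ coordinatewise. Then $\|\xi''(\cdot)\|^2=\|\xi(\cdot)\|^2+\|\xi'(\cdot)\|^2$, and the triangle inequality in $\R^2$ gives $\EE(\xi'')\le\EE(\xi)+\EE(\xi')$. Hence $\mathcal C$ is a convex cone.

Assume that $(1,0)$ lies in the closure of $\mathcal C$. Then there are $\xi_k\in\HH_+$ such that $\|\xi_k(\cdot)\|^2\to1$ in $L^1(\Omega,\mu)$ and $\EE(\xi_k)\to0$. By~\eqref{eq:nu}, the functions $\|\xi_k(\omega)\|$ and $\|\xi_k(s\omega)\|$ converge to $1$ in $\nu_s$-measure. Replace $\xi_k(\omega)$ by its normalization, or by $\delta_{[e]}$ when it is zero. Then we still have $\|\ell_s\xi_k(\omega)-\xi_k(s\omega)\|\to0$ in $\nu_s$-measure, hence in $\mu_s$-measure. As these functions are now bounded by $2$, they converge to zero in $L^2(\Omega,\mu_s)$. This is (i).

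Otherwise the Hahn-Banach theorem gives a real function $V\in L^\infty(\Omega,\mu)$ and $\gamma\in\R$ such that $\int V\,d\mu<0$ and $\int Vh\,d\mu+\gamma r\ge0$ for all $(h,r)\in\mathcal C$. Since $r\ge0$ on $\mathcal C$, we may increase $\gamma$ and so assume that $\gamma>0$. After rescaling, $\gamma=1$. This proves~\eqref{eq:potential} for $\xi\in\HH_+$. The general case follows, because taking absolute values of the coordinates does not increase~$\EE$.
\ep

\bp[Proof of Theorem~\ref{thm:criterion}]
Since $P$ is countable, a diagonal argument shows that it suffices to exclude case (ii) of the lemma for every finite $S$. Assume that $V$ is as in (ii) and put $\delta=-\int V\,d\mu>0$.

By~\eqref{eq:nu} and the Cauchy-Schwarz inequality, the formula
$$
(U_sh,h')=\int_\Omega h(\omega)\overline{h'(s\omega)}\,d\nu_s(\omega)
$$
defines a contraction $U_s$ on $L^2(\Omega,\mu)$. The operators $U_s$ and $U_s^*$ preserve nonnegativity of functions, and for all Borel sets $B$ we have
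\begin{equation}\label{eq:Us}
U_s1_B=1_{sB}U_s,\qquad U_s^*1_B=1_{s^{-1}B}U_s^*.
\end{equation}
In particular, $\HH$ is invariant under $U_s\otimes\ell_s$ and its adjoint.

Let $W$ be the density of $\sum_{s\in S}(\nu_s+s_*\nu_s)$ with respect to $\mu$. It is a bounded function. Fix $c>\|W+V\|_\infty+2|S|$ and define operators $R_0$ on $L^2(\Omega,\mu)$ and $R$ on $\HH$ by
\begin{align*}
R_0&=(c-W-V)+\sum_{s\in S}(U_s+U_s^*),\\
R&=(c-W-V)\otimes1+\sum_{s\in S}(U_s\otimes\ell_s+U_s^*\otimes\ell_s^*).
\end{align*}
By the choice of $c$, both are positive operators. Expanding the squares in the definition of $\EE$, we get
$$
(R\xi,\xi)=c\|\xi\|^2-\EE(\xi)-\int V\|\xi(\cdot)\|^2d\mu,\qquad(R_01,1)=c-\int V\,d\mu=c+\delta.
$$
Therefore $\|R\|\le c$ by~\eqref{eq:potential}, while Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
(R_0^n1,1)\ge(c+\delta)^n.
\end{equation}

We now compare $R^n$ with $R_0^n$. Multiplying out, we can write
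$$
R_0^n=\sum_jB_j,\qquad R^n=\sum_jB_j\otimes\ell_{w_j}.
$$
Here $B_j$ is a product of $n$ factors of the form $c-W-V$, $U_s$ or $U_s^*$, the word $w_j$ records the factors $U_s$ and $U_s^*$ as letters $s$ and $s^{-1}$, and $\ell_{w_j}$ is the corresponding product of the operators $\ell_s$ and $\ell_s^*$. Every $B_j$ preserves nonnegativity of functions. By~\eqref{eq:Us}, either $B_j=0$, or $w_j$ defines a nonempty map and
$$
B_j=1_{\Omega_{d(w_j^{-1})}}B_j1_{\Omega_{d(w_j)}}.
$$
In the second case $\ell_{w_j}\delta_{d(w_j)}=\delta_{d(w_j^{-1})}$ by~\eqref{eq:denominator}, and both denominators lie in $D_n(S)$.

Consider the vector
$$
\eta_n=\sum_{q\in D_n(S)}1_{\Omega_q}\otimes\delta_q\in\HH.
$$
All terms in the expansion of $((B_j\otimes\ell_{w_j})\eta_n,\eta_n)$ are nonnegative. If $B_j\ne0$, one of them is
$$
\big(B_j1_{\Omega_{d(w_j)}},1_{\Omega_{d(w_j^{-1})}}\big)=(B_j1,1).
$$
Summing over $j$ and using~\eqref{eq:Jensen}, we obtain
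$$
c^n\sum_{q\in D_n(S)}\mu(\Omega_q)=c^n\|\eta_n\|^2\ge(R^n\eta_n,\eta_n)\ge(R_0^n1,1)\ge(c+\delta)^n
$$
for all $n$. This contradicts~\eqref{eq:growth}.
\ep

\bigskip

\section{Approximation by Fock representations}\label{sec:Fock}

We return to a KMS-state $\phi$ and use the notation of Section~\ref{ssec:measure}.

\begin{theorem}\label{thm:Fock}
Assume that $\mu_\phi$ is amenable. Then, in both settings, $M$ is injective if and only if $M_0$ is injective. In setting \textup{(B)} the state $\phi$ also factors through $\NTr(X)$.
\end{theorem}

Consider the Hilbert space $\hat H=\bigoplus_{q\in Q}f_qH$. For $b\in\pi(X_s)$ define an operator $\hat b$ on $\hat H$ by
$$
(\hat bu)_{sq}=bu_q,\qquad(\hat bu)_q=0\ \ \text{for}\ \ q\notin sQ.
$$
Then $(\hat b^*u)_q=b^*u_{sq}$. Let $(\xi_k)_k$ be as in Definition~\ref{def:amenable} for $\mu=\mu_\phi$, and denote the coordinates of $\xi_k$ by $\xi_{k,q}$. The function $\xi_{k,q}$ vanishes outside $\Omega_q$, and $\sum_q\xi_{k,q}^2=1$. Hence we get isometries
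$$
V_k\colon H\to\hat H,\qquad V_ku=(L(\xi_{k,q})u)_{q\in Q}.
$$

\begin{lemma}\label{lem:intertwine}
For all $s\in P$ and $b\in\pi(X_s)$, the operators $V_kb-\hat bV_k$ and $V_kb^*-\hat b^*V_k$ converge strongly to zero.
\end{lemma}

\bp
Put $\rho_k(\omega)=\xi_k(\omega)-\ell_s\xi_k(s^{-1}\omega)$ for $\omega\in s\Omega$, and $\rho_k(\omega)=0$ otherwise. Using~\eqref{eq:covariance} and $b=f_sb$, we get, for $u\in H$,
$$
(V_kbu-\hat bV_ku)_q=L(\rho_{k,q})bu,\qquad(\hat b^*V_ku-V_kb^*u)_q=b^*L(\rho_{k,sq})u.
$$
For any $u'\in H$ we have
$$
\sum_q\|L(\rho_{k,q})u'\|^2=\int_\Omega\|\rho_k(\omega)\|^2d\mu_{u'}(\omega),\ \ \text{where}\ \ \mu_{u'}(B)=(L(1_B)u',u').
$$
The measure $\mu_{u'}$ is absolutely continuous with respect to $\mu_\phi$, and the functions $\|\rho_k(\cdot)\|\le2$ converge to zero in $\mu_\phi$-measure. Therefore the integral converges to zero.
\ep

\bp[Proof of Theorem~\ref{thm:Fock}]
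If $M$ is injective, then so is $M_0$. Indeed, $M_0$ is fixed by the modular group of $\phi$, so it is the range of a conditional expectation.

For the converse we construct a conditional expectation of $M_0'$ onto $M'$. For $T\in M_0'$ and $p\in P$, define an operator $\Theta_p(T)$ on $f_pH$ by
$$
\Theta_p(T)bu=bTu\ \ \text{for}\ \ b\in\pi(X_p),\ u\in H.
$$
In (B) this is the operator $1\otimes T$ on $X_p\otimes_AH\cong f_pH$. In (A) it is $\pi(v_p)T\pi(v_p)^*$. It depends only on $[p]$, because $T$ commutes with the unitaries $\pi(v_a)$, $a\in\ker N$. We therefore get a unital $*$-homomorphism
$$
M_0'\ni T\mapsto\hat T=\bigoplus_{q\in Q}\Theta_q(T)\in B(\hat H).
$$
For $b\in\pi(X_s)$ we have $\Theta_{sq}(T)b=b\Theta_q(T)$ on $f_qH$, so $\hat T$ commutes with $\hat b$.

Let $E$ be a cluster point, in the topology of pointwise ultraweak convergence, of the unital completely positive maps $E_k(T)=V_k^*\hat TV_k$. If $T\in M'$, then $\Theta_q(T)=T|_{f_qH}$, whence $E(T)=T$. For arbitrary $T\in M_0'$, $b\in\pi(X_s)$ and $u,u'\in H$, Lemma~\ref{lem:intertwine} gives
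\begin{align*}
(E_k(T)bu,u')&=(\hat T\hat bV_ku,V_ku')+o(1)=(\hat TV_ku,\hat b^*V_ku')+o(1)\\
&=(\hat TV_ku,V_kb^*u')+o(1)=(bE_k(T)u,u')+o(1).
\end{align*}
Thus $E(T)$ commutes with $b$. So does $E(T)^*=E(T^*)$, and hence $E(T)\in M'$. We see that $E$ is a conditional expectation of $M_0'$ onto $M'$. If $M_0$ is injective, it follows that $M_0'$, $M'$ and $M$ are injective.

Finally, in setting (B) we have $\hat H\cong\F(X)\otimes_AH$. Under this identification the operators $\hat b$ define the representation $\hat\pi$ of $\NT(X)$ induced by the Fock module, which factors through $\NTr(X)$. By Lemma~\ref{lem:intertwine}, $V_k\pi(a)-\hat\pi(a)V_k\to0$ strongly for all $a$ in the $*$-algebra generated by the spaces $X_p$. Hence $\|\pi(a)\|\le\|\hat\pi(a)\|$, so $\pi$ factors through $\NTr(X)$.
\ep

\bigskip

\section{Injectivity at the critical temperature}\label{sec:critical}

We can now answer question (1). The first result requires nothing of the monoid.

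\begin{theorem}\label{thm:semigroup}
Let $P$ be a countable right LCM monoid and $N\colon P\to[1,+\infty)$ a homomorphism. Assume that $\phi$ is a KMS$_\beta$-state on $C^*(P)$, with $\beta>0$ and $\beta\ge\beta_c$. Then $M=\pi(C^*(P))''$ is injective if and only if the von Neumann algebra generated by $\pi(v_a)$, $a\in\ker N$, is injective. In particular, $M$ is injective if $N(p)>1$ for all $p\ne e$.
\end{theorem}

\bp
By Theorems~\ref{thm:criterion} and~\ref{thm:Fock} it suffices to check~\eqref{eq:growth} for $\mu_\phi$. Fix a finite set $S\subset P$ and $\eps>0$, and put $m=2|S|+1$. Split $D_n(S)$ according to whether $N(q)>m^{n/\beta}$ or not. By~\eqref{eq:count} and~\eqref{eq:mu}, the elements of the first kind contribute at most $1$ to the sum in~\eqref{eq:growth}. For the remaining ones we have $N(q)^{-\beta}\le m^{n\eps/\beta}N(q)^{-\beta-\eps}$. Therefore
\begin{equation}\label{eq:split}
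\sum_{q\in D_n(S)}\mu_\phi(\Omega_q)\le1+m^{n\eps/\beta}\zeta(\beta+\eps).
\end{equation}
Since $\zeta(\beta+\eps)<\infty$, the lower limit in~\eqref{eq:growth} is at most $m^{\eps/\beta}$. It remains to let $\eps\to0$.
\ep

\begin{remark}\label{rem:local}
In~\eqref{eq:split} the series $\zeta$ can be replaced by its part over the set $D(S)=\bigcup_nD_n(S)$. The theorem thus holds whenever $\beta>0$ and $\sum_{q\in D(S)}N(q)^{-z}<\infty$ for all finite $S\subset P$ and all $z>\beta$. If $P$ is not finitely generated, this can cover an interval of inverse temperatures below $\beta_c$, see Section~\ref{ssec:matrices}.
\end{remark}

For product systems the numbers $\mu_\phi(\Omega_q)$ need not decay, and long denominators have to be controlled in another way. Let us say that a monoid $P$ as in setting (B) has \emph{finite complements} if it has a finite generating set $\mathcal S\ni e$ such that $s^{-1}(s\vee t)\in\mathcal S$ for all $s,t\in\mathcal S$ with $s\vee t<\infty$. Garside monoids have this property, with $\mathcal S$ the set of divisors of a Garside element. So does every finitely generated Artin monoid: by a theorem of Dehornoy, Dyer and Hohlweg~\cite{DDH}, it has a finite generating set that is closed under $\vee$ and under taking right divisors.

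\begin{theorem}\label{thm:product}
In setting \textup{(B)}, let $\phi$ be a KMS$_\beta$-state on $\NT(X)$ and $\tau=\phi|_A$. Assume that $\zeta_\tau(z)<\infty$ for all $z>\beta$, which is the case if $\beta\ge\beta_c$. Assume also that one of the following conditions is satisfied:
\begin{itemize}
\item[(a)] $P$ has finite complements;
\item[(b)] there are $C,\delta>0$ such that $N(p)^{-\beta}\Tr^p_\tau(1)\le CN(p)^{-\delta}$ for all $p\in P$.
\end{itemize}
Then $\phi$ factors through $\NTr(X)$, and $\pi(\NT(X))''$ is injective if and only if $\pi(A)''$ is injective.
\end{theorem}

\bp
Again we only have to check~\eqref{eq:growth}. By~\eqref{eq:mu}, for all $r\ge1$ and $\eps>0$,
\begin{equation}\label{eq:short}
\sum_{q\colon N(q)\le r}\mu_\phi(\Omega_q)\le r^\eps\zeta_\tau(\beta+\eps).
\end{equation}
Fix a finite set $S\subset P$.

In case (a) choose $k$ such that $S\subset\mathcal S^k$. A word of length at most $n$ in the letters from $S$ and their inverses can be written as a word of length at most $kn$ in the letters from $\mathcal S$ and their inverses. Applying~\eqref{eq:reversing} to two adjacent letters produces letters from $\mathcal S$ and does not change the number of inverse letters. After finitely many such steps all inverse letters are on the right, unless the word defines the empty map. Hence $D_n(S)\subset\mathcal S^{kn}$. We can therefore take $r=(\max_{s\in\mathcal S}N(s))^{kn}$ in~\eqref{eq:short}, and~\eqref{eq:growth} follows by letting $\eps\to0$.

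In case (b) take $r=(2|S|+1)^{n/\delta}$. By~\eqref{eq:count}, the elements $q\in D_n(S)$ with $N(q)>r$ contribute at most $C$ to the sum in~\eqref{eq:growth}, and the others are estimated by~\eqref{eq:short}.
\ep

\begin{corollary}
Let $P$ be a finitely generated Artin monoid or a Garside monoid, and let $X$ be a compactly aligned product system over $P$ with nuclear coefficient algebra. Then every KMS$_\beta$-state on $\NT(X)$ with $\beta\ge\beta_c$ generates an injective von Neumann algebra.
\end{corollary}

\begin{remark}
Assume that $A$ is unital, $P$ has a finite generating set $S$, and for $s\in S$ the module $X_s$ has a Parseval frame of cardinality $m(s)<N(s)^\beta$. Then $\Tr^{s_1\dots s_n}_\tau(1)\le m(s_1)\dots m(s_n)$, so condition (b) holds. This is the condition under which all KMS$_\beta$-states are shown to be gauge-invariant in~\cite[Section~8]{ALN}. Under condition (a) the states need not be gauge-invariant, and the modules $X_p$ need not be finitely generated.
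\end{remark}

\bigskip

\section{The type of the factors}\label{sec:type}

In this section we work in setting (A). We assume that $P$ is generated by a finite nonempty set $S$ and that $N(s)>1$ for all $s\in S$. Then $Q=P$ and $0\le\beta_c<\infty$, and $\beta_c>0$ if and only if $P$ has exponential growth. We write $|p|=\log N(p)$.

For a finite set $J\subset P$ define an entire function by
$$
\Phi_J(z)=\sum_{K\subset J}(-1)^{|K|}N(q_K)^{-z},\ \ \text{where}\ \ q_K=\bigvee_{q\in K}q.
$$
Here $q_\emptyset=e$, and the terms with $q_K=\infty$ are omitted. Put $\Phi=\Phi_S$. By inclusion-exclusion, for $\operatorname{Re}z>\beta_c$ we have
\begin{equation}\label{eq:PhiJ}
\Phi_J(z)\zeta(z)=\sum_{p\notin JP}N(p)^{-z},\ \ \text{and in particular}\ \ \Phi(z)\zeta(z)=1.
\end{equation}
If $\phi$ is a KMS$_\beta$-state, then $\Phi_J(\beta)=\phi\big(\prod_{q\in J}(1-f_q)\big)\ge0$. These are the inequalities of~\cite{ALN} for the trivial product system. We consider the set
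$$
\Gamma_\beta=\big\{y\in\R\mid\text{there is}\ C\ \text{such that}\ |\Phi_J(\beta+iy)|\le C\Phi_J(\beta)\ \text{for all finite}\ J\subset P\big\}.
$$

\begin{theorem}\label{thm:type}
Assume that $\beta>0$ and $\phi$ is a KMS$_\beta$-state on $C^*(P)$. Then $\phi$ is the only such state and $M$ is a factor. Furthermore:
\begin{itemize}
\item[(i)] if $\beta>\beta_c$, then $M$ is of type \textup{I}$_\infty$;
\item[(ii)] if $\beta\le\beta_c$, then $M$ is of type \textup{III}$_\lambda$ with $0<\lambda\le1$; namely, either $\Gamma_\beta=\{0\}$ and $\lambda=1$, or $\Gamma_\beta=y_0\Z$ for some $y_0>0$ and $\lambda=e^{-2\pi\beta/y_0}$;
\item[(iii)] if $\beta=\beta_c$, then $M$ is the injective factor of type \textup{III}$_\lambda$; if moreover $\beta_c$ is a simple zero of~$\Phi$, then $\Gamma_{\beta_c}=\{y\in\R\mid\Phi(\beta_c+iy)=0\}$.
\end{itemize}
\end{theorem}

A KMS$_{\beta_c}$-state always exists, as a cluster point of the Gibbs states. Uniqueness and part (i) are known~\cite{BLRS,NS}, and we include them because they come out of the same argument. In the rest of the section we write $v_p$ for $\pi(v_p)$.

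\begin{lemma}\label{lem:rigidity}
Assume that $x\in L^\infty(\R;M)$ satisfies, for all $p\in P$ and a.e.\ $t$,
\begin{equation}\label{eq:central}
x(t)v_p=v_px(t-|p|),\qquad v_p^*x(t)=x(t-|p|)v_p^*.
\end{equation}
Put $u_x(t)=\phi(x(t))$. Then
\begin{equation}\label{eq:ux}
\phi(x(t)f_p)=N(p)^{-\beta}u_x(t-|p|),
\end{equation}
and if $u_x=0$, then $x=0$.
\end{lemma}

\bp
By~\eqref{eq:central} and the KMS-condition,
\begin{equation}\label{eq:iterate}
\phi(x(t)v_pv_q^*)=\phi(v_px(t-|p|)v_q^*)=N(p)^{-\beta}\phi(x(t-|p|)v_q^*v_p).
\end{equation}
For $p=q$ this is~\eqref{eq:ux}.

Assume that $u_x=0$. Let $a(p,q)\le\|x\|$ be the essential supremum over $t$ of $|\phi(x(t)v_pv_q^*)|$, and let $a=\sup_{p,q}a(p,q)$. We have $a(e,e)=0$. For $q\ne e$, the identity
$$
\phi(x(t-|q|)v_q^*)=\phi(v_q^*x(t))=N(q)^\beta\phi(x(t)v_q^*)
$$
gives $a(e,q)=N(q)^\beta a(e,q)$, so $a(e,q)=0$. The element $v_q^*v_p$ is either zero or of the form $v_{p'}v_{q'}^*$. Hence, for $p\ne e$, identity~\eqref{eq:iterate} gives $a(p,q)\le\kappa a$, where $\kappa=\max_{s\in S}N(s)^{-\beta}<1$. It follows that $a\le\kappa a$, that is, $a=0$. Since the elements $v_pv_q^*$ span an ultraweakly dense subspace of $M$ and $\phi$ is faithful, we get $x=0$.
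\ep

\begin{lemma}\label{lem:inner}
The automorphism $\sigma_y$ of $M$ is inner if and only if $y\in\Gamma_\beta$.
\end{lemma}

\bp
By Lemma~\ref{lem:rigidity} applied to constant functions, a central element $x\in M$ equals $\phi(x)1$. Thus $M$ is a factor.

Assume that $\sigma_{-y}$ is implemented by a unitary $x_0\in M$. Then $x(t)=e^{iyt}x_0$ satisfies~\eqref{eq:central}. By Lemma~\ref{lem:rigidity} we have $\phi(x_0)\ne0$ and $\phi(x_0f_q)=N(q)^{-\beta-iy}\phi(x_0)$. The projection $f=\prod_{q\in J}(1-f_q)$ is fixed by $\sigma$, so it commutes with $x_0$. Therefore
$$
|\Phi_J(\beta+iy)|\,|\phi(x_0)|=|\phi(x_0f)|\le\phi(f)=\Phi_J(\beta),
$$
and $y\in\Gamma_\beta$.

Conversely, let $y\in\Gamma_\beta$. Define a finitely additive complex measure $\mu'$ on the algebra of sets generated by the sets $\Omega_q$ by $\mu'(\Omega_q)=N(q)^{-\beta-iy}$. For a finite set $F\ni e$ closed under $\vee$, the sets $\Omega_p\setminus\bigcup_{q\in F,\,q>p}\Omega_q$, $p\in F$, form a partition of $\Omega$. Hence every set in this algebra is a finite disjoint union of sets of the form $p(\Omega\setminus\bigcup_{q\in J}\Omega_q)$. On such a set $\mu'$ takes the value $N(p)^{-\beta-iy}\Phi_J(\beta+iy)$, and $\mu_\phi$ takes the value $N(p)^{-\beta}\Phi_J(\beta)$. It follows that $\mu'=h\mu_\phi$ for a bounded function $h$ with $\int h\,d\mu_\phi=1$.

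Comparing the values on the sets $\Omega_q$, we see that $\mu_\phi(pB)=N(p)^{-\beta}\mu_\phi(B)$ and $\mu'(pB)=N(p)^{-\beta-iy}\mu'(B)$ for all Borel sets $B$. So $h(p\omega)=N(p)^{-iy}h(\omega)$ almost everywhere. By~\eqref{eq:covariance}, the nonzero element $x_0=L(h)$ satisfies
$$
x_0v_p=N(p)^{-iy}v_px_0,\qquad v_p^*x_0=N(p)^{-iy}x_0v_p^*.
$$
Thus $x_0b=\sigma_{-y}(b)x_0$ for all $b\in M$. As $M$ is a factor, $x_0$ is a multiple of a unitary, and $\sigma_y$ is inner.
\ep

\bp[Proof of Theorem~\ref{thm:type}]
We have just seen that every KMS$_\beta$-state is a factor state, hence extremal. So there is at most one.

(i) For $\beta>\beta_c$ the state must be the Gibbs state of the regular representation on $\ell^2(P)$. The image of this representation contains the rank one projection $\prod_{s\in S}(1-\ell_s\ell_s^*)$ and hence all compact operators. Thus $M\cong B(\ell^2(P))$.

\smallskip

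(ii) We first show that $\Phi(\beta)=0$. The complement of $\bigcup_{s\in S}\Omega_s$ consists of the single point $\omega_0=\{e\}$, which has measure $\Phi(\beta)$. The points $p\omega_0$ are distinct and have measures $N(p)^{-\beta}\Phi(\beta)$. If $\Phi(\beta)>0$, it follows that $\zeta(\beta)<\infty$. Then $\beta=\beta_c$ and $\zeta=1/\Phi$ extends analytically across $\beta_c$. This contradicts Landau's theorem that a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. Since $\phi$ is faithful, we conclude that
\begin{equation}\label{eq:boundary}
\sum_{K\subset S}(-1)^{|K|}f_{q_K}=\prod_{s\in S}(1-f_s)=0.
\end{equation}

Next, consider the crossed product $M\rtimes_\sigma\R$, its centre $Z$ and the dual action $\theta$. Up to a linear change of time, $(Z,\theta)$ is the flow of weights of $M$. It is ergodic, as $M$ is a factor. After a Fourier transform, $M\rtimes_\sigma\R$ becomes the subalgebra of $M\bar\otimes B(L^2(\R))$ generated by $1\otimes L^\infty(\R)$ and the operators $v_p\otimes\Lambda_{|p|}$, where $(\Lambda_r\xi)(t)=\xi(t-r)$, and $\theta$ acts by translations. An element $x\in Z$ commutes with $1\otimes L^\infty(\R)$, so it lies in $L^\infty(\R;M)$. It commutes with $v_p\otimes\Lambda_{|p|}$ and its adjoint, so it satisfies~\eqref{eq:central}. By Lemma~\ref{lem:rigidity}, the map $x\mapsto u_x$ is injective on $Z$, and it intertwines $\theta$ with translations. By~\eqref{eq:ux} and~\eqref{eq:boundary} we have
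$$
\nu*u_x=0,\ \ \text{where}\ \ \nu=\sum_{K\subset S}(-1)^{|K|}N(q_K)^{-\beta}\delta_{|q_K|}.
$$

The Fourier transform of $\nu$ is $\hat\nu(y)=\Phi(\beta+iy)$. Since $\Phi$ is a nonzero entire function, the set $Y$ of real zeros of $\hat\nu$ is discrete. It is also symmetric. Let $k$ be a Schwartz function with $\hat k\in C_c^\infty(\R\setminus Y)$. Then $k=k'*\nu$ for a Schwartz function $k'$, so $k*u_x=0$. By injectivity, $\int k(r)\theta_r(x)\,dr=0$ for all $x\in Z$. In other words, the Arveson spectrum of $\theta$ on $Z$ is contained in~$Y$.

Since $Y$ is discrete, a partition of unity shows that every element of $Z$ with compact spectrum is a finite sum of eigenvectors of $\theta$. Such elements are ultraweakly dense in $Z$. By ergodicity, the eigenvalues form a subgroup of $\R$. This subgroup is contained in $Y$, so it is trivial or cyclic. In the first case $Z=\C$ and $M$ is of type III$_1$. In the second case the flow of weights is nontrivial and periodic, so $M$ is of type III$_\lambda$ with $0<\lambda<1$.

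The set of $t$ for which the modular automorphism $\sigma_{-\beta t}$ is inner is $\{0\}$ in the first case and $(2\pi/\log\lambda)\Z$ in the second. Together with Lemma~\ref{lem:inner} this gives the formula for $\lambda$.

\smallskip

(iii) The factor $M$ is injective by Theorem~\ref{thm:semigroup}. By the theorems of Connes~\cite{C} and Haagerup~\cite{H} it is therefore determined by $\lambda$.

Taking $J=S$ in the definition of $\Gamma_{\beta_c}$ and using $\Phi(\beta_c)=0$, we see that $\Phi(\beta_c+iy)=0$ for all $y\in\Gamma_{\beta_c}$. On the other hand, for real $z>\beta_c$, identities~\eqref{eq:PhiJ} give
$$
|\Phi_J(z+iy)|\le|\Phi(z+iy)|\sum_{p\notin JP}N(p)^{-z}=\frac{|\Phi(z+iy)|}{\Phi(z)}\,\Phi_J(z).
$$
Assume that $\Phi$ vanishes at $\beta_c+iy$ to at least the same order as at $\beta_c$. Then the fraction has a finite limit as $z\downarrow\beta_c$, and this limit does not depend on $J$. Hence $y\in\Gamma_{\beta_c}$. If $\beta_c$ is a simple zero, this applies to every zero of $\Phi$ on the line $\operatorname{Re}z=\beta_c$.
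\ep

\bigskip

\section{Some examples and applications}\label{sec:examples}

\subsection{Artin monoids}

Let $P$ be a nonabelian finitely generated Artin monoid, and let $\log N$ be the word length. The monoid has exponential growth, so by Theorem~\ref{thm:type} the KMS$_{\beta_c}$-state generates an injective factor of type III$_\lambda$. As $\sigma$ is periodic, we have $0<\lambda<1$.

The function $\Phi$ is a polynomial in $t=e^{-z}$, known as the M\"obius polynomial of $P$. If $P$ is irreducible, this polynomial has a unique root $t_0$ of smallest modulus, and this root is positive and simple~\cite{AGJM}. Then $e^{-\beta_c}=t_0$ and $\Gamma_{\beta_c}=2\pi\Z$, so $M$ is the Powers factor with $\lambda=t_0$.

For instance, for the braid monoid $B_3^+=\langle s,s'\mid ss's=s'ss'\rangle$ we have
$$
\Phi=1-2t+t^3=(1-t)(1-t-t^2),\qquad\lambda=\frac{\sqrt5-1}{2}.
$$
The root $t=1$ corresponds to $\beta=0<\beta_c$. At this value there is a KMS-state obtained from the canonical trace on the quotient $C^*(B_3)$ of $C^*(B_3^+)$. It generates the group von Neumann algebra of $B_3$, which is not injective. In particular, $C^*(B_3^+)$ is not nuclear, and the assumption on $\zeta_\tau$ in Theorem~\ref{thm:product} cannot be dropped.

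\subsection{Monoids acting on buildings}

We next show that injectivity can fail for $0<\beta<\beta_c$. Let $F=\mathbb F_r((t))$, let $\OO$ be its ring of integers, and let $m\ge3$. By~\cite{CS} there is a discrete subgroup of $\operatorname{PGL}_m(F)$ acting simply transitively on the homothety classes of lattices in $F^m$. Its preimage $G$ in $\mathbf G=\GL_m(F)/\OO^\times$ is a cocompact discrete subgroup that acts simply transitively on the lattices themselves. Put
$$
P=\{g\in G\mid g\OO^m\subset\OO^m\},\qquad N(p)=[\OO^m:p\OO^m].
$$
Garside structures of this kind are studied in~\cite{HH}. The map $p\mapsto p\OO^m$ identifies $P$ with the set of finite index submodules of $\OO^m$, and $\vee$ corresponds to intersection. The monoid is generated by the finitely many elements with $N(p)=r$. The classical count of submodules gives
$$
\Phi(z)=\zeta(z)^{-1}=\prod_{j=0}^{m-1}(1-r^{j-z}),\qquad\beta_c=m-1.
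$$

Fix $1\le k\le m-1$. The space $\mathcal W$ of free rank $k$ submodules of $F^m$ is a homogeneous space $\mathbf G/\mathbf H$. Let $\mathcal Y=\{W\in\mathcal W\mid W\subset\OO^m\}$, and let $\mu$ be the distribution of the submodule spanned by $k$ independent Haar random vectors in $\OO^m$. This measure belongs to the restriction to $\mathcal Y$ of the invariant measure class on $\mathcal W$, and $\mu(pB)=N(p)^{-k}\mu(B)$.

In the corner of $L^\infty(\mathcal W)\rtimes G$ defined by $1_{\mathcal Y}$, the isometries $u_p1_{\mathcal Y}$ satisfy the relations of~$C^*(P)$. They generate the corner. Indeed, the sets $p\mathcal Y$ separate the points of $\mathcal Y$, and $1_{\mathcal Y}u_g1_{\mathcal Y}=(u_{gp}1_{\mathcal Y})(u_p1_{\mathcal Y})^*$, where $p\OO^m=\OO^m\cap g^{-1}\OO^m$. Composing $\mu$ with the canonical conditional expectation, we get a KMS$_k$-state on $C^*(P)$ for which $M$ is this corner.

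The translates of $\mathcal Y$ cover $\mathcal W$. Therefore $M$ is injective if and only if the action of $G$ on $\mathbf G/\mathbf H$ is amenable~\cite{AD}. Since $G$ is a lattice, this happens if and only if $\mathbf H$ is amenable~\cite{Z}. For $k\le m-2$ the group $\mathbf H$ contains $\operatorname{SL}_{m-k}(F)$ as a closed subgroup, so it is not amenable.

Finally, $\sigma$ has period $2\pi/\log r$, and the zeros of $\Phi$ on the line $\operatorname{Re}z=k$ are the points of $k+(2\pi i/\log r)\Z$. Hence $\Gamma_k=(2\pi/\log r)\Z$. We conclude that the KMS$_k$-state generates a factor of type III$_{r^{-k}}$, which is injective for $k=\beta_c=m-1$ and is not injective for $1\le k\le m-2$.

\subsection{Integer matrices}\label{ssec:matrices}

Let $P$ be the monoid of nonsingular integer $m\times m$ matrices, $m\ge2$, and let $N(p)=|\det p|$. Then $\ker N=\GL_m(\Z)$, the set $Q$ consists of the finite index subgroups of $\Z^m$, and $\beta_c=m$. For a finite set $S\subset P$, the indices of the subgroups in $D(S)$ involve only finitely many primes. Each prime $l$ contributes the factor $\prod_{j=0}^{m-1}(1-l^{j-z})^{-1}$ to $\zeta(z)$, and its series converges for $z>m-1$. By Remark~\ref{rem:local}, for every $\beta\ge m-1$ a KMS$_\beta$-state on $C^*(P)$ generates an injective von Neumann algebra if and only if the corresponding representation of $\GL_m(\Z)$ does. This includes the whole interval $m-1\le\beta\le m$, on which the partition function diverges.

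\bigskip

\end{document}
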